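\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A counterexample to the diameter conjecture for higher associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced plabic graphs for the totally positive Grassmannian are connected by square moves. The regular ones are the vertices of a polytope, the higher associahedron of Galashin, Postnikov and Williams. For $Gr_{2,n}$ this is the classical associahedron, whose diameter is known. For $Gr_{k,2k}$, a conjecture of Farber predicts that the diameter is $\frac12k(k-1)^2$, and that this is also the distance from any reduced plabic graph to its opposite.

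We show that both predictions fail by a constant factor. There is an $\varepsilon>0$ such that, for every large $k$, some regular plabic graph is at least $(1+\varepsilon)\frac12k(k-1)^2$ square moves away from its opposite. The proof combines a stability theorem for nearly optimal sequences of moves with the Borsuk--Ulam theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Reduced plabic graphs parameterize the cells of the totally nonnegative Grassmannian, and two graphs for the same cell are related by local moves \cite{Pos}. The essential one is the \emph{square move}, which performs a cluster mutation. Williams \cite{Wil} gave a polytopal model for these moves on the graphs that come from BCFW-bridge decompositions, in analogy with reduced words and the permutohedron. Galashin, Postnikov and Williams \cite{GPW} later constructed the \emph{higher associahedra}, whose vertices are the regular plabic graphs and whose edges are square moves.

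How many moves does it take to get from one graph to another? For reduced words of the longest permutation, the corresponding diameter was found by Reiner and Roichman \cite{RR}. For $Gr_{2,n}$, square moves are flips of triangulations of an $n$-gon, and the diameter is $2n-10$ for $n>12$ by work of Sleator, Tarjan and Thurston \cite{STT} and Pournin \cite{Pou}. For $Gr_{k,2k}$, Farber conjectured that the answer is $\frac12k(k-1)^2$, and that every graph is at exactly this distance from its opposite \cite[Conjecture 2.10]{GPW}. Balitskiy and Wellman \cite[Section 6]{BW} proved that this many moves are needed for certain graphs coming from double wiring diagrams.

In this paper we disprove the conjecture, for plabic graphs and for higher associahedra alike. It fails for every large $k$, and it fails already in the leading coefficient (Theorem \ref{thm:main} and Corollary \ref{cor:main}).

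Our graphs come from ten clusters of points in $\R^3$, placed at the ends of five nearly concurrent segments. We first show that a path from a regular graph to its opposite colors each pair of strands red or blue. If the path has nearly the conjectured length, then a face label can avoid a typical red pair only by staying close to the initial or final graph. For our graphs, this forces the coloring to have a very simple form. The Borsuk--Ulam theorem then produces a face label with more than $k$ elements, which is absurd.

We borrow two classical ideas. Viewing a sequence of moves as a three-dimensional ball goes back to \cite{STT}; we carry this out in the hypersimplex, following the geometric picture of plabic graphs in \cite{OPS,Gal,PosICM}. Counting the points above a rotating hyperplane is a standard device in the theory of $k$-sets \cite{Lov}.

\section{Background}

Throughout, $n=2k$ and $[n]=\{1,\dots,n\}$ is cyclically ordered.

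\subsection{Plabic graphs, weak separation, and square moves}

Two $k$-subsets $X,Y$ of $[n]$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in X\setminus Y$ and $b,d\in Y\setminus X$. They are \emph{adjacent} if $|X\cap Y|=k-1$. By a \emph{collection} we mean a maximal family of pairwise weakly separated $k$-subsets. Its members are called \emph{labels}. We abbreviate $S\cup\{a,b\}$ to $Sab$.

\begin{theorem}[\cite{Pos,OPS}]
The collections are exactly the sets of face labels of the reduced plabic graphs for $(Gr_{k,n})_{>0}$. Each contains all cyclic intervals of size $k$. A square move replaces a label $Sac$ by $Sbd$, where $a,b,c,d$ are cyclically ordered and $Sab,Sbc,Scd,Sda$ are labels. Any two collections are connected by square moves.
\end{theorem}

We call $\{a,c\}$ and $\{b,d\}$ the \emph{diagonals} of this move. The faces whose labels avoid a fixed element are the faces on one side of a trip, so these labels are connected under adjacency. The \emph{opposite} $\C^{\op}$ of a collection $\C$ consists of the complements of its labels.

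\subsection{Regular collections and higher associahedra}

A \emph{configuration} is a list $p$ of points $p_1,\dots,p_n\in\R^3$, no four coplanar, whose projections to the first two coordinates are the vertices, in order, of a convex $n$-gon $\A$. For $u\ne0$, the \emph{height} of $b\in[n]$ at $u$ is $\ip{p_b}u$. A \emph{label at $u$} is a set of $k$ highest elements, with ties broken arbitrarily. At most three elements can tie, so the labels at $u$ are pairwise adjacent. Hence the labels met along a continuous path of directions are connected under adjacency.

The labels at the directions with $u_3\geq0$ form a collection $\C(p)$, and such collections are called \emph{$\A$-regular} \cite{GPW}. The directions with $u_3\le0$ give $\C(p)^{\op}$, which is therefore $\A$-regular too. The directions with $u_3=0$ give the cyclic intervals. By \cite[Section 2]{GPW}, the $\A$-regular collections are the vertices of the higher associahedron $\widehat\Sigma_{\A,k-1}$, and the edges of this polytope are square moves.

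\begin{conjecture}[Farber, see {\cite[Conjecture 2.10]{GPW}}]\label{conj}
The diameter of $\widehat\Sigma_{\A,k-1}$ is $\frac12k(k-1)^2$. Moreover, every collection $\C$ is at square move distance $\frac12k(k-1)^2$ from $\C^{\op}$.
\end{conjecture}

\subsection{Paths as maps of a ball}

A \emph{path} will always mean a sequence $\C(p)=\C_0,\C_1,\dots,\C_L=\C(p)^{\op}$ in which consecutive collections differ by a square move. Its \emph{opposite path} is $\C_L^{\op},\dots,\C_0^{\op}$, which has the same endpoints. We identify $k$-sets with the vertices of the hypersimplex $\Delta=\{x\in[0,1]^n:\sum x_b=k\}$.

\begin{lemma}\label{lem:ball}
For every path there is a continuous map $F$ from the three-dimensional ball to $\Delta$ with the following properties.
\begin{enumerate}
\item Each $F(z)$ lies in a face of $\Delta$ of dimension at most three, all of whose vertices occur as labels in the path.
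\item For $z$ on the boundary, $F(-z)=(1,\dots,1)-F(z)$, and $F(z)$ is a convex combination of labels at a single direction.
\end{enumerate}
\end{lemma}

\begin{proof}
Map $\R^n$ linearly to $\R^2$ by sending the standard basis to the vertices of $\A$. The image $\Pi$ of $\Delta$ is a centrally symmetric polygon. By \cite[Section 9]{OPS}, the labels of a collection project to the vertices of a subdivision of $\Pi$ into convex polygons, its \emph{plabic tiling}. The labels of one polygon all contain a common $(k-1)$-set or all lie in a common $(k+1)$-set. Triangulating the polygons and lifting each triangle linearly gives a section $\Pi\to\Delta$.

Two triangulations of one tiling are connected by flips inside its polygons. For a square move, the two tilings can be triangulated so that they differ only inside the quadrilateral $Sab,Sbc,Scd,Sda$. We thus obtain a sequence of sections. We may start it with the triangulation given by the upper faces of $\operatorname{conv}\{\sum_{b\in X}p_b:|X|=k\}$ and end it with the one given by the lower faces.

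Now interpolate linearly between consecutive sections. Where they differ, this takes place in a tetrahedral or octahedral face of $\Delta$ whose vertices are labels in the path. All the sections agree on $\partial\Pi$. We therefore get a map on the ball obtained from $\Pi\times[0,1]$ by collapsing the segments over $\partial\Pi$, and it has the stated properties.
\end{proof}

\section{Five-line configurations and the main result}\label{sec:construction}

We now build the counterexample. It has three scales: five lines through the origin, small translations of these lines, and much smaller clusters of points at their ends.

For $1\le i\le5$, let $v_i$ be the positive multiple of $(1,i,i^2)$ whose first two coordinates form a unit vector. Let $\Lambda_i$ be the great circle orthogonal to $v_i$. We refer to the index $i$ as a \emph{line}. The circles $\Lambda_i$ and $\Lambda_j$ cross in the directions $\pm u_{ij}$, where $u_{ij}=(ij,-i-j,1)$. Put
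\[
g_1=(0,3,11),\quad g_2=(0,0,1),\quad g_3=0,\quad g_4=(0,3,20),\quad g_5=(0,0,-8).
\]
On $\Lambda_i$, give a crossing $u$ with $\Lambda_j$ the sign of $\ip{g_i-g_j}u$. We have
\[
\bigl(\ip{g_i-g_j}{u_{ij}}\bigr)_{i\ne j}=
\begin{pmatrix}
\cdot&1&-1&-9&1\\
-1&\cdot&1&-1&9\\
1&-1&\cdot&1&8\\
9&1&-1&\cdot&1\\
-1&-9&-8&-1&\cdot
\end{pmatrix}.
\]
Going around $\Lambda_i$, one reads the signs of row $i$ and then their negatives. So the crossings on $\Lambda_i$ can be numbered $Z_1,\dots,Z_8$ in cyclic order, with $Z_{m+4}=-Z_m$, to give the following signs:
\[
\begin{array}{c|cccccccc}
&Z_1&Z_2&Z_3&Z_4&Z_5&Z_6&Z_7&Z_8\\ \hline
i\le4&+&-&+&-&-&+&-&+\\
i=5&+&-&-&-&-&+&+&+
\end{array}
\]

Let $N=k/5$. Divide the $2k$ elements into ten \emph{classes} $A_i,A_i'$, with $|A_i|=|A_i'|\in\{\lfloor N\rfloor,\lceil N\rceil\}$. Mark distinct points $\theta_b\in\Lambda_i$, for $b\in A_i\cup A_i'$, as follows.
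\begin{itemize}
\item The points for $A_i$ lie strictly between $Z_4$ and $Z_5$.
\item For $i\le4$, the points for $A_i'$ lie strictly between $Z_2$ and $Z_3$.
\item Half of the points for $A_5'$, rounded down, lie strictly between $Z_2$ and $Z_3$. The rest lie strictly between $Z_3$ and $Z_4$.
\end{itemize}
List each class in the order of its marked points. For each $b$ in a class of line $i$, choose a vector $\alpha_b$ in the plane spanned by $(0,0,1)$ and the horizontal direction orthogonal to $v_i$. We require that, for consecutive $b,b'$, the function $\ip{\alpha_{b'}-\alpha_b}u$ on $\Lambda_i$ change from negative to positive strictly between $\theta_b$ and $\theta_{b'}$. This is possible because the plane does not contain $v_i$. For $A_5'$ we also require these functions to have absolute value $1$ at $Z_3$.

\begin{definition}
Set $p_b=v_i+\eta g_i+\eta^2\alpha_b$ for $b\in A_i$ and $p_b=-v_i+\eta g_i+\eta^2\alpha_b$ for $b\in A_i'$, where $\eta>0$ is sufficiently small in terms of all earlier choices. The classes project into ten edges of a convex polygon. After a much smaller perturbation, and after numbering the elements cyclically, we obtain a configuration. We call it a \emph{five-line configuration}.
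\end{definition}

\begin{theorem}\label{thm:main}
There are $\varepsilon>0$ and $k_0$ with the following property. If $k\ge k_0$ and $p$ is a five-line configuration of $2k$ points, then every sequence of square moves from $\C(p)$ to $\C(p)^{\op}$ has length at least
\[
(1+\varepsilon)\,\tfrac12k(k-1)^2 .
\]
\end{theorem}

The proof occupies Sections \ref{sec:count}--\ref{sec:proof}. Since both endpoints are regular, the theorem has the following consequence.

\begin{corollary}\label{cor:main}
For every $k\ge k_0$ there is a convex $2k$-gon $\A$ such that $\widehat\Sigma_{\A,k-1}$ has diameter at least $(1+\varepsilon)\frac12k(k-1)^2$. The same bound holds for the square move graph of all reduced plabic graphs for $(Gr_{k,2k})_{>0}$. In particular, both parts of Conjecture \ref{conj} are false.
\end{corollary}

We end this section by recording the geometry that we need. For two elements $a,c$ of any configuration, let $\Lambda_{ac}$ be the great circle of directions at which they have equal height. For $u\in\Lambda_{ac}$, let $H(u)=H_{ac}(u)$ be the set of elements strictly higher than $a$ and $c$.

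In a five-line configuration with $a\in A_i$ and $c\in A_i'$, the circle $\Lambda_{ac}$ tends to $\Lambda_i$ as $\eta\to0$. We transfer the marked points to $\Lambda_{ac}$, placing each crossing with line $j$ on $\Lambda_{ac}\cap\Lambda_j$.

\begin{lemma}\label{lem:geometry}
Let $a\in A_i$ and $c\in A_i'$.
\begin{enumerate}
\item Away from the crossings with a line $j\ne i$, the set $H$ contains one class of that line and misses the other. The two classes are exchanged within $O(\eta)$ of each crossing. At a positive crossing $H$ misses both, and at a negative crossing it contains both.
\item The set $H(\theta_a)$ misses $A_i$. Each $b\in A_i\setminus\{a\}$ enters or leaves $H$ only at one point between $\theta_a$ and $\theta_b$, and at its antipode. The same holds for $c$ and $A_i'$.
\item If $c$ is the $y$th element of $A_5'$, then $|H\cap A_5'|=|2y-N|+O(1)$ near $Z_3$.
\item Suppose that $a_1,a_2\in A_i$ each belong to some but not all labels at a unit vector $u$. Then $u$ or $-u$ is within $O(\eta)$ of the point of $\Lambda_i$, between $\theta_{a_1}$ and $\theta_{a_2}$, that is orthogonal to $\alpha_{a_1}-\alpha_{a_2}$.
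\end{enumerate}
\end{lemma}

\begin{proof}
On $\Lambda_{ac}$ the common height of $a$ and $c$ equals their average height, which is $\eta\ip{g_i}u+O(\eta^2)$. An element of line $j$ is therefore in $H(u)$ when $\pm\ip{v_j}u>\eta\ip{g_i-g_j}u+O(\eta^2)$. This gives (1). Inside a class, heights are compared by the vectors $\alpha_b$, and by construction $b$ is the unique highest element of its class at $\theta_b$. This gives (2), and the normalization at $Z_3$ gives (3). Finally, the $k$th largest height is always $O(\eta)$. So in (4) we have $\ip{v_i}u=O(\eta)$, while $a_1$ and $a_2$ are tied at $u$.
\end{proof}

\section{Counting square moves one diagonal at a time}\label{sec:count}

In this section $p$ is any configuration and $\C_0,\dots,\C_L$ is any path. A pair $\{a,c\}$ cuts the rest of $[n]$ into two cyclic intervals $I,I'$. Denote their sizes by $\ell\le\ell'$, so that $\ell+\ell'=2k-2$. Let $m(a,c)$ be the number of moves in the path having $\{a,c\}$ as a diagonal, and define the \emph{excess} $e(a,c)=m(a,c)-\ell$. Every move has two diagonals, and the sum of $\ell$ over all pairs is $k(k-1)^2$. Hence
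\begin{equation}\label{eq:excess}
\sum_{\{a,c\}}e(a,c)=2L-k(k-1)^2 .
\end{equation}

Fix $a,c$. Let $\Gamma=\Gamma_{ac}$ be the graph on the pairs $(t,X)$ with $X\in\C_t$ and $a,c\notin X$. Its edges join adjacent labels at the same time, and equal labels at consecutive times. For a component $\Omega$, let $U(\Omega)$ be the union of its labels. For an arc $J$ of $\Lambda_{ac}$, let $U(J)=\bigcup_{u\in J}H(u)$.

\begin{theorem}\label{thm:stability}
The excess $e=e(a,c)$ is nonnegative. Moreover, the following holds for the given path or for its opposite path. There is a set $E=E(a,c)$ with $|E|\le e$ such that every vertex $(t,X)$ of $\Gamma$ satisfies one of these conditions:
\begin{enumerate}
\item its component $\Omega$ has $|U(\Omega)|\le k+e$;
\item $X\subseteq E\cup U(J)$ for some arc $J$ of $\Lambda_{ac}$ along which $|H|\ge k-1-e$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a subgraph of $\Gamma$, let $\mu$ be the sum of $|U(\Omega)|-k+1$ over its components. Merging two components whose unions share at least $k-1$ elements does not increase $\mu$. In particular, adding an edge does not increase $\mu$.

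{\bf Step 1: moves and $\mu$.} Let $\Gamma_0,\Gamma_L$ be the parts of $\Gamma$ at times $0$ and $L$. Build $\Gamma$ from $\Gamma_0$ one time step at a time. The value of $\mu$ can rise only when a move $Sxy\to Sbd$ creates a label avoiding $a$ and $c$, and then it rises by at most one. Suppose $\{x,y\}\ne\{a,c\}$, say $x\notin\{a,c\}$. Then $Sxb$ and $Sxd$ lie in one component, are adjacent to $Sbd$, and together contain it. So in this case $\mu$ does not rise. The same argument applies backwards in time, and together they give
\begin{equation}\label{eq:mu}
m(a,c)\ \ge\ 2\mu(\Gamma)-\mu(\Gamma_0)-\mu(\Gamma_L).
\end{equation}

{\bf Step 2: zones.} As $u$ goes around $\Lambda_{ac}$, the set $H(u)$ changes in $4k-4$ \emph{steps}, each adding or removing one element. Between steps, $H(-u)$ is the complement of $H(u)$ in $[n]\setminus\{a,c\}$. Call an arc \emph{short} if it has at most $2k-2$ steps. On a short arc $J$ each element changes at most once. So $U(J)$ is the union of the first and last values of $H$, and its size is the size of the first value plus the number $h(J)$ of additions.

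A \emph{zone} is an arc that starts with $|H|=k-1$, rises to $|H|\ge k$, and ends when $|H|$ first returns to $k-1$. Of two antipodal steps, exactly one lies in a zone. Thus zones are short. Each has as many additions as removals, so
\begin{equation}\label{eq:zones}
\sum_{J\text{ a zone}}h(J)=k-1 .
\end{equation}
Where $|H(u)|\ge k$, the labels at $u$ are subsets of $H(u)$. We regard them as vertices of $\Gamma_0$ if $u_3\ge0$ and of $\Gamma_L$ if $u_3\le0$. Cyclic intervals are present at all times, so the vertices coming from one zone $J$ lie in one component $\Omega$. The union of their labels is $U(J)$. We say that $J$ \emph{belongs} to $\Omega$.

{\bf Step 3: the endpoints.} At the two horizontal directions on $\Lambda_{ac}$, the set $H$ equals $I$ and $I'$. If $\ell'\ge k$, cut the zone through the second of these directions in two at that point. By \eqref{eq:zones}, the sum of $|U(J)|-k+1$ over the resulting arcs is $\ell'$, whether or not a cut was made.

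Let $X\in\C_0$ avoid $a$ and $c$. Choose a generic $u$ with $u_3>0$ at which $X$ is the label, and say $a$ is higher than $c$ there. By convex position there is a horizontal $v$ at which $a$ is the unique lowest element. Move along $u+\lambda v$, $\lambda\ge0$, until $c$ ties with $a$, at a direction $u'$. The set of elements above $a$ contains $X$ and only grows. So all labels met on the way are contained in $H(u')$, and $|H(u')|\ge k$.

It follows that $\Gamma_0$ is covered by connected subgraphs, one for each of our arcs $J$ in the upper hemisphere, whose labels lie in $U(J)$. The same holds for $\Gamma_L$ and the lower hemisphere. Hence $\mu(\Gamma_0)+\mu(\Gamma_L)\le\ell'$, and \eqref{eq:mu} gives
\begin{equation}\label{eq:defect}
e\ \ge\ 2\bigl(\mu(\Gamma)-(k-1)\bigr).
\end{equation}

{\bf Step 4: components.} Call a component \emph{spanning} if no short arc contains all of its zones. Each element other than $a,c$ is absent from $H$ only on a half circle. So a spanning component has $|U(\Omega)|=2k-2$, and if one exists then $e\ge0$ by \eqref{eq:defect}.

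Suppose that none exists. For each component $\Omega$ that has zones, let $J_\Omega$ be a minimal short arc containing them. Then $U(J_\Omega)\subseteq U(\Omega)$, and by \eqref{eq:zones},
\[
\mu(\Gamma)-(k-1)=\sum_{\Omega\text{ with zones}}\bigl(r_\Omega+|U(\Omega)\setminus U(J_\Omega)|\bigr)+\sum_{\Omega\text{ without zones}}\bigl(|U(\Omega)|-k+1\bigr).
\]
Here $r_\Omega$ counts the additions in $J_\Omega$ outside the zones of $\Omega$. All terms are nonnegative, so again $e\ge0$, and their total is at most $e/2$. Also $|H|\ge k-1-r_\Omega$ along $J_\Omega$. The desired conclusion follows, with $E$ the union of the sets $U(\Omega)\setminus U(J_\Omega)$.

{\bf Step 5: planarity.} It remains to show that the path and its opposite cannot both have a spanning component. After taking complements, the graph of the opposite path becomes the analogous graph $\Gamma^+$ on the labels of our path that contain $a$ and $c$. Its zones are the antipodes of the zones above, and the labels at their directions $u$ contain $H(u)$. Suppose that $\Gamma$ and $\Gamma^+$ both have spanning components. Their zones cannot lie in two arcs without a common step, since one of those arcs would be short. So there are four directions on $\Lambda_{ac}$, in cyclic order, whose labels lie alternately in the two components.

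Put $\rho(X)=|X\cap I|$ if $a,c\notin X$, and $\rho(Y)=|Y\cap I|+1$ if $a,c\in Y$. If $\rho(X)=\rho(Y)$, then $X\setminus Y$ meets both $I$ and $I'$, so $X$ and $Y$ are not weakly separated. Thus $(t,X)\mapsto(\rho(X),t)$ sends walks in $\Gamma$ and walks in $\Gamma^+$ to disjoint lattice walks in the strip $\R\times[0,L]$.

Orient $\Lambda_{ac}$ so that on its upper half $H\cap I$ grows and $H\cap I'$ shrinks. Let $X\subseteq H(u)$ and $Y\supseteq H(u')$ be labels of the two kinds on this half. If $u$ precedes $u'$, then $|X\cap I|\le|Y\cap I|$, so $\rho(X)<\rho(Y)$. If $u'$ precedes $u$, then $|X\cap I'|\le|Y\cap I'|$, so $\rho(X)>\rho(Y)$. On the lower half these inequalities are reversed. Our four labels therefore give alternating points on the boundary of the strip. They cannot be joined by two disjoint walks, a contradiction.
\end{proof}

Color $\{a,c\}$ \emph{red} if the conclusion of Theorem \ref{thm:stability} holds for the given path, and \emph{blue} otherwise. For the opposite path we use the same coloring with the colors exchanged. Consequently every statement below remains true with red and blue exchanged.

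The next lemma shows that alternative (1) is rare.

\begin{lemma}\label{lem:small}
Let $X\in\C_t$, $a\notin X$ and $s\ge0$. There are at most $2s+1$ elements $c\notin X\cup\{a\}$ for which the component $\Omega_c$ of $(t,X)$ in $\Gamma_{ac}$ has $|U(\Omega_c)|\le k+s$.
\end{lemma}

\begin{proof}
Take two such elements $c,c'$. Walk through adjacent labels of $\C_t$ avoiding $a$, from $X$ to a cyclic interval containing $c$. The first label that meets $\{c,c'\}$ contains exactly one of them. So $c\in U(\Omega_{c'})$ or $c'\in U(\Omega_c)$. If there are $r$ such elements, this gives $\binom r2\le rs$.
\end{proof}

\section{The coloring of a nearly optimal path}\label{sec:color}

Suppose from now on that Theorem \ref{thm:main} is false. Then there is a sequence of five-line configurations with $k\to\infty$ and paths of length $L\le(1+o(1))\frac12k(k-1)^2$. By \eqref{eq:excess} and Theorem \ref{thm:stability}, we can choose positive integers $s=o(N)$ such that $e(a,c)\le s$ for all but $o(N^2)$ pairs. We write $\|S\|=|S|/N$, so that every label has $\|X\|=5$.

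Fix a line $i$ and write $A=A_i$, $A'=A_i'$. A pair $(a,c)\in A\times A'$ is \emph{good} if $e(a,c)\le s$ and neither element is among the first or last $2s$ of its class. All but $o(N^2)$ pairs are good. A good red pair is \emph{active} at $X\in\C_t$ if $a,c\notin X$ and the component of $(t,X)$ has $|U(\Omega)|>k+s$. A good blue pair is active at $X$ if it is active at the complement of $X$ in the opposite path. By Lemma \ref{lem:small}, for fixed $X$ and $a$ the condition on the component excludes at most $2s+1$ elements $c$.

The \emph{barriers} of $(a,c)$ are $\theta_a$, $\theta_c$ and the positive crossings. For a good pair, Lemma \ref{lem:geometry} gives $|H|\le k-1-2s$ at every barrier. Theorem \ref{thm:stability} therefore yields:
\begin{equation}\label{eq:cap}
\begin{gathered}
\text{if a red pair $(a,c)$ is active at $X$, then $X\subseteq E(a,c)\cup U(J)$}\\
\text{for an arc $J$ which contains no barrier and along which $|H|\ge k-1-s$.}
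\end{gathered}
\end{equation}

To make this explicit we need some notation. For $1\le m\le4$, let $P_m$ be the class that enters $H$ at $Z_m$, and $Q_m$ the class that leaves. Let $\prec$ be the order of $A$ by height at $Z_1$; it is the same at $Z_2,Z_3,Z_4$. Given $c\in A'$, let $V$ and $V'$ consist of the elements of $A'$ that are respectively higher and lower than $c$ at $Z_1$. The barriers $Z_1,\theta_c,\theta_a,Z_6,Z_8$ cut $\Lambda_{ac}$ into five arcs. By Lemma \ref{lem:geometry}, on each of them $H$ misses the set shown below.
\[
\begin{array}{l|l}
Z_1\text{ to }\theta_c & M_1=Q_1\cup P_4\cup V'\cup A_{\prec a}\\
\theta_c\text{ to }\theta_a & M_2=Q_1\cup Q_2\cup V\cup A_{\prec a}\\
\theta_a\text{ to }Z_6 & M_3=Q_2\cup Q_3\cup Q_4\cup V\cup A_{\succ a}\\
Z_6\text{ to }Z_8 & M_4=P_1\cup P_2\cup Q_4\cup A_{\succ a}\\
Z_8\text{ to }Z_1 & M_5=P_1\cup P_2\cup P_3\cup P_4\cup V'
\end{array}
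\]

\begin{lemma}\label{lem:table}
Let $(a,c)$ be active at $X$. If the pair is red, then $X\setminus E(a,c)$ misses one of $M_1,\dots,M_5$. If it is blue, then $X\cup E(a,c)$ contains one of them. For $i\le4$ this list can be sharpened:
\begin{itemize}
\item $M_1$ may be replaced by $M_1\cup P_3$;
\item $M_2$ may be replaced by the two sets $M_2\cup P_3\cup P_4$ and $M_2\cup Q_3$;
\item if $\|A_{\succ a}\|-\|V\|$ is at least a fixed positive constant and $k$ is large, then $M_4$ may be replaced by the two sets $M_4\cup Q_3$ and $M_4\cup V'$.
\end{itemize}
\end{lemma}

\begin{proof}
The red case is \eqref{eq:cap}, and the blue case follows by taking complements. For $i\le4$, the crossing $Z_3$ is a further barrier and comes after $\theta_c$. This gives the first two refinements. For the third, take a point before $Z_7$ but after the antipodes of all marked points of $A'$. There $\|H\|=4+\|A_{\prec a}\|+\|V\|+o(1)$, which is less than $5$ by a fixed amount. So the arc in \eqref{eq:cap} avoids this point. From $Z_6$ to this point $H$ misses $Q_3$, and from there to $Z_8$ it misses $V'$.
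\end{proof}

For $a\in A$, let $R(a)$ be the set of $c\in A'$ such that $(a,c)$ is red. The next result says that these sets can differ only in an extreme way.

\begin{proposition}\label{prop:twins}
For all but $o(N^2)$ pairs $a_1\prec a_2$ in $A$, one of the following holds, with uniform error terms.
\begin{enumerate}
\item $\|R(a_1)\setminus R(a_2)\|=o(1)$.
\item $\|R(a_2)\|=o(1)$, and if $i\le4$ then also $\|R(a_1)\|=1-o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $c\in A'$ \emph{usable} for $a_1,a_2$ if $(a_1,c)$ and $(a_2,c)$ are good, $a_2\notin E(a_1,c)$, and $a_1\notin E(a_2,c)$. Good pairs have $|E|\le s$. So for all but $o(N^2)$ pairs $a_1\prec a_2$, all but $o(N)$ elements $c$ are usable. Consider such a pair, fix $\lambda>0$, and assume that
\[
\|A_{\succ a_2}\|\ge\lambda\qquad\text{and}\qquad\|D\|\ge3\lambda,\quad\text{where }D=R(a_1)\setminus R(a_2).
\]
We will prove (2); the proposition then follows by letting $\lambda$ tend to zero slowly. In the rest of the proof, statements that a label contains or misses a large set allow $o(N)$ exceptions, and numerical relations allow errors $o(1)$.

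By the pigeonhole principle, $D$ has a subset $W$ of more than $4s+2$ usable elements which lie in an interval of $A'$ of length $o(N)$, and for which $\|V\|,\|V'\|\ge\lambda$. Up to $o(N)$ elements, $V$ and $V'$ are the same for all $c\in W$. Define
\[
f(X)=\|X\cap(P_1\cup\dots\cup P_4\cup V')\|,\qquad g(X)=\|X\cap(Q_1\cup\dots\cup Q_4\cup V)\|,
\]
and extend these functions linearly to $\Delta$. Since $f+g=5-\|X\cap A\|$, we have $4\le f+g\le5$. Put $\kappa=\lambda/4$.

Call $z$ a \emph{tie point} if the coordinates $a_1$ and $a_2$ of $F(z)$ both equal $\frac12$. We claim that each of the equations
\begin{equation}\label{eq:four}
f=2-\kappa,\qquad g=1-\kappa,\qquad f=\|V'\|-\kappa,\qquad g=1+\kappa
\end{equation}
holds at some tie point. By Lemmas \ref{lem:ball} and \ref{lem:geometry}(4), the tie points on the boundary are of two kinds, exchanged by $z\mapsto-z$. Those of the first kind have labels containing every $P_m$ and no $Q_m$, so $f\ge4$ and $g\le\|V\|$. Those of the second kind have labels containing every $Q_m$ and no $P_m$. These labels also contain $A_{\succ a_2}$, and they meet $V'$ only if they contain $V$. So $g\ge4$ and $f\le\max(0,\|V'\|-\lambda)$.

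Let $\psi(z)$ be the difference of the two sides of one of the equations \eqref{eq:four}, evaluated at $F(z)$. We have just seen that it has opposite signs on the two kinds. Hence the map $(F_{a_1}-\frac12,F_{a_2}-\frac12,\psi)$ on the boundary is homotopic, without zeros, to the odd map obtained by replacing $\psi$ with its odd part. By the Borsuk--Ulam theorem it vanishes somewhere in the ball. This proves the claim.

At a tie point, the face in Lemma \ref{lem:ball}(1) has a vertex $X$ with $a_1\notin X$, $a_2\in X$, and a vertex $Y$ with $a_1\in Y$, $a_2\notin Y$. Both agree with $F(z)$ outside four coordinates. By the choice of $W$, there is a $c\in W$ such that the red pair $(a_1,c)$ or the blue pair $(a_2,c)$ is active at $X$. Apply Lemma \ref{lem:table}. In the red case $a_2\in X$ rules out $M_3$ and $M_4$. In the blue case $a_1\notin X$ rules out $M_1$ and $M_2$. Six possibilities remain:
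\[
\begin{array}{lll}
\text{(i)}&X\text{ misses }M_5,&\text{so }f=0\text{ and }g\ge4;\\
\text{(ii)}&X\text{ contains }M_3,&\text{so }g\ge3+\|V\|\text{ and }f\le2-\|V\|;\\
\text{(iii)}&X\text{ misses }M_1,&\text{so }f\ge\|V'\|\text{ and }g\ge1;\\
\text{(iv)}&X\text{ contains }M_4,&\text{so }f\ge2\text{ and }g\ge1;\\
\text{(v)}&X\text{ misses }M_2,&\text{so }f\ge2;\\
\text{(vi)}&X\text{ contains }M_5,&\text{so }f\ge4\text{ and }g\le\|V\|.
\end{array}
\]
Next apply the same lemma at $Y$, to red pairs $(a_2,d)$ and blue pairs $(a_1,d)$ with $d$ usable. Now $a_1\in Y$ rules out $M_1,M_2$ for the red pairs, and $a_2\notin Y$ rules out $M_3,M_4$ for the blue pairs. We obtain:
\begin{itemize}
\item[(R)] $X$ contains $R(a_2)$, unless it misses $Q_2\cup Q_3\cup Q_4$ or misses $P_1\cup P_2$;
\item[(B)] $X$ misses $A'\setminus R(a_1)$, unless it contains $Q_1$ or contains $P_1\cup\dots\cup P_4$.
\end{itemize}
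We now use the four equations \eqref{eq:four} in turn.

{\bf Step 1.} Take $f=2-\kappa$. Only (iii) is possible, so $X$ misses $Q_1\cup P_4\cup V'$. If it also missed $Q_2\cup Q_3\cup Q_4$, then $g\le1$ and $f+g<4$. If it missed $P_1\cup P_2$, then $f\le1$. So (R) shows that $R(a_2)$ misses $V'$.

{\bf Step 2.} Take $g=1-\kappa$. Only (v) is possible, so $X$ misses $Q_1\cup Q_2\cup V$. If it also missed $Q_3\cup Q_4$, then $g=0$. If it missed $P_1\cup P_2$, then $f\le3$ and $f+g<4$. So (R) shows that $R(a_2)$ misses $V$. Together with Step 1, this gives $\|R(a_2)\|=o(1)$. Assume from now on that $i\le4$.

{\bf Step 3.} Take $f=\|V'\|-\kappa$. Only (ii) is possible, so $X$ contains $Q_2\cup Q_3\cup Q_4\cup V\cup A_{\succ a_2}$. If it contained $Q_1$, then $\|X\|\ge4+\|V\|+f+\lambda>5$. Since $f<1$, it does not contain all the $P_m$. So (B) shows that $R(a_1)$ contains $V$.

{\bf Step 4.} By Steps 2 and 3, $D$ contains $V$. We may therefore choose a new set $W$ for which $\|V\|=\lambda/2$, and redefine $f$ and $g$ accordingly. The argument above still provides a tie point with $g=1+\kappa$, and (i)--(vi) and (B) still apply. Cases (i), (ii) and (vi) are excluded at once. For the others we use the sharpened list in Lemma \ref{lem:table}.

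In case (iii), $X$ also misses $P_3$, so $f\le2$ and $g\ge2$. In case (v), either $X$ misses $Q_3$ and $g\le1$, or it misses $P_3\cup P_4$ and $g\ge2-\|V'\|=1+\lambda/2$. So we are in case (iv). Here $X$ cannot contain $Q_3$, since $g<2$, so it contains $V'$. It does not contain $Q_1$, again since $g<2$, and it does not contain all the $P_m$, since $f+g\le5$. By (B), $R(a_1)$ contains the new $V'$. This set and the old $V$ cover $A'$, so $\|R(a_1)\|=1-o(1)$.
\end{proof}

From here on we pass to subsequences freely. A \emph{red block} on a line is a sequence of pairs $(B,B')$, where $B$ is one of its two classes, $B'$ is a subset of the other class, and all but $o(N^2)$ pairs in $B\times B'$ are red. Its \emph{weight} is $\lim\|B'\|$. Blue blocks are defined in the same way.

\begin{corollary}\label{cor:blocks}
Each line $i\le4$ has a red block of some weight $t_i\in[0,1]$ and a blue block of weight $1-t_i$. Suppose that line $5$ has no blue block of positive weight along any subsequence. Then for some $0<\tau<1$ it has a red block $(A_5',A_0)$, where $A_0$ consists of the $\lfloor\tau N\rfloor$ largest elements of $A_5$ in the order $\prec$.
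\end{corollary}

\begin{proof}
We use Proposition \ref{prop:twins} for both colors. Call $a$ \emph{pure} if $\|R(a)\|$ is $o(1)$ or $1-o(1)$, with the error term of that proposition. Call $a$ \emph{typical} if it lies in only $o(N)$ of the exceptional pairs; almost all elements are typical. If $a_1\prec a_2$ is not exceptional, then either $R(a_1)$ and $R(a_2)$ agree up to $o(N)$ elements, or $a_2$ is pure. In the second case $a_1$ is pure too, provided that $i\le4$.

Let $i\le4$. If some typical $a_0$ is not pure, then almost all $R(a)$ nearly agree with $R(a_0)$, and we take $B=A$. Otherwise almost all elements are pure, and we take $B=A'$.

Let $i=5$, and let $a_0$ be the largest typical element that is not pure. If there is none, read $A_{\succ a_0}$ as $A$. Almost all elements of $A_{\succ a_0}$ are pure. Since there is no blue block of positive weight, almost all pairs in $A_{\succ a_0}\times A'$ are red. This suffices if $\lim\|A_{\succ a_0}\|>0$. Otherwise almost all $R(a)$ nearly agree with $R(a_0)$. Then $(A,A'\setminus R(a_0))$ is a blue block, so its weight is zero and almost all pairs are red.
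\end{proof}

\section{Three blocks at once and the proof of Theorem \ref{thm:main}}\label{sec:proof}

We now derive a contradiction from Corollary \ref{cor:blocks}. Fix the blocks on lines $1$ to $4$, and let $\zeta>0$ be a small constant. For $x\in\Delta$, let $d(S)$ be the average of the coordinates $x_b$ over $b\in S$.

\emph{Select} three lines, each with a red block $(B,B')$ of positive weight. For each of them, let $B''$ be the class containing $B'$, and consider the equation
\begin{equation}\label{eq:balance}
d(B)=(1-\zeta)\,d(B')+\zeta\,d(B'').
\end{equation}
The difference of the two sides changes sign under $x\mapsto(1,\dots,1)-x$. By Lemma \ref{lem:ball} and the Borsuk--Ulam theorem, some label $X$ in the path satisfies all three equations up to $o(1)$. We pass to a subsequence along which the relevant densities of $X$ converge, and work with their limits.

The \emph{mass} of a line is the sum of the densities of its two classes; the five masses add up to $5$. A line is \emph{empty} if both densities are zero, and \emph{mixed} if both are positive. By \eqref{eq:balance}, each selected line is empty or mixed.

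Call a red block \emph{covered} if its weight is zero, or $d(B)=1$, or $d(B')=1$. A line with a covered block of weight $t$ has mass at least $t$. If the line is selected, then \eqref{eq:balance} forces $d(B')=1$ and $d(B)\ge1-\zeta$, so its mass is at least $1+t-\zeta$.

If a red block on line $i$ is not covered, then a positive proportion of its pairs avoid $X$. By Lemma \ref{lem:small}, almost all of these are active, and each gives an arc $J$ as in \eqref{eq:cap}. Say that $J$ \emph{sees} a line $j\ne i$ if $U(J)$ meets both classes of line $j$. A line $j\neq i$ that $J$ does not see has a class of density zero. So it is not mixed, and its mass is at most $1$. To see a line, $J$ must reach a negative crossing with it, up to $O(\eta)$. The positions of the barriers now give two facts.
\begin{itemize}
\item For $i\le4$, the arc $J$ sees at most one line.
\item For $i=5$, it sees at most two. If it sees two, they are the lines crossed at $Z_2,Z_3$ or the lines crossed at $Z_3,Z_4$.
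\end{itemize}

\begin{lemma}\label{lem:mixed}
Every selected line $i\le4$ is mixed. If all three selected lines are mixed, then the red blocks on lines $1$ to $4$ are all covered.
\end{lemma}

\begin{proof}
Suppose that a selected line $i\le4$ is empty. Then its block is not covered, and we obtain an arc that sees at most one line. One of the other two selected lines is not seen, so it is empty too. The total mass is then at most $0+0+2+1+1<5$, which is impossible. For the second statement, an arc coming from an uncovered block on a line $i\le4$ would have to see at least two mixed lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1: $t_1+t_2+t_3+t_4=2$.} If the sum exceeds $2$, then three of the $t_i$ are positive. Select those lines. By Lemma \ref{lem:mixed}, the total mass is at least $3-3\zeta+\sum t_i$, which exceeds $5$ for small $\zeta$. So $\sum t_i\le2$. Exchanging colors gives $\sum(1-t_i)\le2$. In particular, at least two of the $t_i$ are positive.

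{\bf Step 2: line $5$ has blocks of only one color.} Suppose that line $5$ has a red block of weight $\tau>0$. Select it, together with any two lines with $t_i>0$. If line $5$ is not empty, then Lemma \ref{lem:mixed} and Step 1 give lines $1$ to $4$ a total mass of at least $4-2\zeta$. So in every case,
\begin{equation}\label{eq:mass}
\text{the mass of line $5$ is at most }1+2\zeta .
\end{equation}
For $\zeta<\tau/3$, its block is therefore not covered. The resulting arcs must see both of the other selected lines, since those are mixed. Hence neither of them is the line $j$ that crosses $\Lambda_5$ at $Z_1$. As we were free to select any two lines with $t_i>0$, it follows that $t_j=0$.

In the same way, a blue block of positive weight on line $5$ forces $t_j=1$. Replacing the paths by their opposites if necessary, we may assume that $t_j<1$. Then line $5$ has no blue block of positive weight along any subsequence, and Corollary \ref{cor:blocks} provides a red block $(A_5',A_0)$ of weight $\tau\in(0,1)$.

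{\bf Step 3: line $5$ is too heavy.} Apply Step 2 to this block. It is not covered. So for almost every $c\in A_5'\setminus X$ there is an $a\in A_0$ such that $(a,c)$ is red and active at $X$. Its arc $J$ sees both of the other selected lines. Thus $J$ contains the stretch between $Z_2$ and $Z_3$, or the stretch between $Z_3$ and $Z_4$, apart from $O(\eta)$ at the ends. Which stretch this is depends only on the selected lines. Since $J$ avoids the barrier $\theta_c$, the element $c$ lies in a fixed half of $A_5'$.

Let $c$ be the $y$th element of $A_5'$. Evaluate $H$ at a point of the stretch close to $Z_3$, but outside the interval in which the two classes are exchanged. By \eqref{eq:cap} and Lemma \ref{lem:geometry},
\[
5-o(1)\ \le\ \|H\|\ =\ 4+\|A_{\succ a}\|+|2y/N-1|+o(1)\ \le\ 4+\tau+|2y/N-1|+o(1).
\]
So $c$ lies within $(\tau/2+o(1))N$ places of a fixed end of $A_5'$. This gives $d(A_5')\ge1-\tau/2$, and then \eqref{eq:balance} gives $d(A_0)\ge1-\tau/2-\zeta$. The mass of line $5$ is therefore at least
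\[
d(A_5')+\tau\,d(A_0)\ \ge\ 1+\tfrac12\tau(1-\tau)-\zeta .
\]
For $\zeta<\tau(1-\tau)/6$ this contradicts \eqref{eq:mass}. Hence the sequence of paths assumed in Section \ref{sec:color} does not exist.
\end{proof}

\begin{remark}
We have not extracted values of $\varepsilon$ and $k_0$ from the proof. We do not determine the smallest $k$ for which Conjecture \ref{conj} fails, or the true growth constant of the diameter. The polygons in Corollary \ref{cor:main} are the clustered ones of Section \ref{sec:construction}, and we make no claim about the higher associahedron of the regular $2k$-gon.
\end{remark}

\end{document}
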